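\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\dbar}{\bar\partial}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\centering
\vspace*{2cm}
{\LARGE\bf Composite fermion determinants on the torus\\[2mm]
for both signs of the effective field\par}
\vspace{3cm}
{\small\bf Abstract\par}
\vspace{2mm}
\parbox{13cm}{\small
We show that the Jain--Kamilla determinant, evaluated in the frame of the
center of charge, defines modular covariant lowest Landau level wave functions
on the torus for arbitrary configurations of composite fermions and either sign
of the effective field. This removes the restriction to ``proper'' states. It
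also gives a closed form for the reverse-flux states at $\nu=p/(2kp-1)$, made
of determinants that take $O(N^3)$ operations for $N$ electrons. We prove, for
every torus and every size, that the ground states at $\nu=p/(2kp\pm1)$ do not
vanish and form a single multiplet of dimension $2kp\pm1$. The quasiparticle
and quasihole states between the plateaux are counted exactly as well.}
\vfill
\end{titlepage}

Most plateaux of the fractional quantum Hall effect$^1$ belong to the two series
$\nu=p/(2kp+1)$ and $\nu=p/(2kp-1)$. The second has lately gained importance,
since its members $2/3$ and $3/5$ have been observed in twisted MoTe$_2$ with no
applied field$^2$. In Jain's theory$^3$ both series arise when composite
fermions, each carrying $2k$ vortices, fill $p$ Landau levels of an effective
field. That field is parallel to the external one in the first series. In the
second it is opposite, and one speaks of {\it reverse flux}.

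The torus provides a sharp test of this description, because a Hall state must
appear there with a definite degeneracy. Cristofano, Maiella, Musto and
Nicodemi$^4$ showed that one filled level reproduces the $2k+1$ Laughlin states
of Haldane and Rezayi$^5$, and traced the degeneracy to the center of charge.
The other fractions require a projection onto the lowest Landau level. Exact
projection$^6$ and conformal field theory$^7$ give wave functions on the torus,
but these can be evaluated only for small systems. On the plane and the sphere
large systems are reached with the determinants of Jain and Kamilla$^8$, which on
the sphere are known for reverse flux too$^9$. Analogues on the torus were found
for zero effective field by Shao, Kim, Haldane and Rezayi$^{10}$, and for positive
field by Pu, Wu and Jain$^{11}$. Fremling$^{12}$ proved that the latter are modular
covariant.

The construction of ref.~11, which is the closest to ours, has two limits. It
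applies only to {\it proper} configurations, in which every orbital directly below
an occupied one is occupied. It also gives no usable formula for reverse flux,
where the projection was left unevaluated because $\bar z$ enters through theta
functions. Its recent extension to Chern bands$^{13}$ is likewise confined to the
first series.

This paper removes both limits. Consider $N\ge2$ electrons on a torus of any
shape, with $N_s$ flux quanta and any twisted boundary conditions. For an integer
$k\ge1$ put
\[
N^*=N_s-2kN,\qquad M=|N^*|,\qquad Q=N+N^* ,
\]
and assume $Q>0$, that is $\nu<1/(2k-1)$. We shall prove the following.

(i) Every configuration of composite fermions, proper or not, defines lowest
Landau level wave functions that obey the boundary conditions and are modular
covariant (eqs.~\ref{R} and \ref{series}).

(ii) For reverse flux the determinant has a closed form that takes $O(N^3)$
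operations (eqs.~\ref{rev} and \ref{explicit}).

(iii) For $N^*\neq0$ these wave functions are not zero, for a generic twist of
the composite fermion orbitals, whenever the occupation numbers of the successive
levels are non-increasing and, if $N^*<0$, the lowest level is full.

(iv) Let $N^*\neq0$ and $N=pM+r$ with $0\le r<M$. The configurations with $p$ full
levels and $r$ particles in the next one generate a space of electron states of
dimension exactly
\begin{equation}
\frac{N_s}{M}\binom Mr .\label{count}
\end{equation}
For $r=0$ this number is $2kp\pm1$, the sign being that of $N^*$. The result of
ref.~4 is the case $p=1$, $r=0$, $N^*>0$.

The method is best explained on the plane, with $k=1$. Let
$S(w)=\prod_j(w-z_j)$ and $J_i(w)=S(w)/(w-z_i)$. Up to a sign, the Jastrow factor
$\prod_{i<j}(z_i-z_j)^2$ equals $\prod_iJ_i(z_i)$. Jain and Kamilla absorb $J_i$
into the $i^{th}$ column of the Slater determinant and project each entry
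separately, with the other particles held fixed.

On a torus $S$ becomes a theta function whose boundary conditions in $w$ depend on
$Z=\sum_jz_j$. This dependence, which already appears in ref.~4, spoils the
periodicity of the projected entries. We shall therefore compute the determinant
at $Z=0$ and restore $Z$ afterwards, using Haldane's separation of relative and
center of mass translations$^{14}$. We shall also keep the planar denominator
$w-z_i$, so that $J_i$ omits particle $i$ but retains its periodic images. The
first choice leads to (i). The second is what makes reverse flux solvable.

\bigskip
2. Let the torus be $\C/\Lambda$, with area $\pi/\ga$. The letters $\om,\om'$ will
always denote vectors of $\Lambda$. Put $a\wedge b=\ga\,{\rm Im}(\bar ab)$, so that
$\om\wedge\om'\in\pi\Z$. A wave function at flux $n$, of either sign, is written
$f(w)e^{-n\ga|w|^2/2}$, and we work with $f$. The magnetic translations are
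\begin{equation}
(T^n_af)(w)=e^{-n\ga\bar a(w+a/2)}f(w+a),\qquad
T^n_aT^n_b=e^{in\,a\wedge b}\,T^n_{a+b}.\label{T}
\end{equation}
They satisfy $T_a^{n+m}(fg)=T^n_af\;T^m_ag$. We omit the superscript when it is clear.

Let $\xi(\om)=1$ for $\om\in2\Lambda$ and $\xi(\om)=-1$ otherwise. Then
$\xi(\om)\xi(\om')=e^{-i\om\wedge\om'}\xi(\om+\om')$. Given a unitary character
$\chi$ of $\Lambda$, an {\it orbital of flux $n$ and twist $\chi$} is a smooth
function with $T_\om f=\xi(\om)^n\chi(\om)f$. The scalar product
$\langle f,g\rangle$ is the integral of $\bar fg\,e^{-n\ga|w|^2}$ over a cell.
By eq.~\ref{T}, the orbital $T_af$ has twist
\begin{equation}
\chi(\om)\,e^{2in\,\om\wedge a}.\label{twist}
\end{equation}

We use the following standard facts$^{5,15}$. For $n>0$ the holomorphic orbitals
form a space $H_n^\chi$ of dimension $n$, written $H_n$ when $\chi=1$. A non-zero
element has $n$ zeros in a cell. They determine it up to a factor, and their sum
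modulo $\Lambda$ is fixed by $\chi$. The space $H_1$ is spanned by Haldane's odd
function$^{16}$ $\sigma$, which has simple zeros on $\Lambda$ and $\sigma'(0)=1$.
For a basis $f_l$ of $H_n^\chi$,
\begin{equation}
\det f_l(w_i)=\theta\Big(\sum_iw_i\Big)\prod_{i<j}\sigma(w_i-w_j),
\qquad 0\ne\theta\in H_1^\chi .\label{filled}
\end{equation}

The orthogonal projection of orbitals onto $H^\chi_n$ is
\[
P_n[f](z)=\frac{n\ga}{\pi}\int_\C e^{-n\ga\bar w(w-z)}f(w)\,d^2w .
\]
This integral commutes with every $T_a$. It makes sense for all functions that are
$O(e^{n\ga|w|^2/2+C|w|})$ together with their derivatives, as ours will be.
Integrating by parts one finds$^{17}$, for $h$ entire,
\begin{equation}
P_n[\dbar f](z)=n\ga\,P_n[(w-z)f](z),\qquad
P_n[\bar w^mh]=(n\ga)^{-m}h^{(m)} .\label{parts}
\end{equation}

At flux $M>0$, level $j\ge0$ consists of the orbitals $D^jf$, with
$f\in H_M^\chi$ and $D=\partial-M\ga\bar w$. The operator $\dbar$ lowers the level
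by one. Expanding $D^j$ and using eq.~\ref{parts} gives
\begin{equation}
P_n[h\,D^jf]=\sum_{m=0}^j\binom jm\Big(-\frac Mn\Big)^m
\Big(1-\frac Mn\Big)^{j-m}h^{(m)}f^{(j-m)} .\label{bracket}
\end{equation}
At flux $-M$ and twist $\chi$, level $j$ consists of the $(D^jf)^\vee$ with
$f\in H_M^{\bar\chi}$, where
\begin{equation}
\varphi^\vee=\bar\varphi\,e^{-M\ga|w|^2},\qquad
\dbar(\varphi^\vee)=(D\varphi)^\vee,\qquad
T_a(\varphi^\vee)=(T_a\varphi)^\vee .\label{vee}
\end{equation}

We can now define the determinant. The relative coordinates $x_i=z_i-Z/N$ range
over the hyperplane $X=\{x\in\C^N:\sum_ix_i=0\}$. For $x\in X$ set
\[
S_x(w)=\prod_j\sigma(w-x_j),\qquad J_i(w)=\frac{S_x(w)}{w-x_i},\qquad
\Delta(x)=\prod_{i<j}\sigma(x_i-x_j).
\]
Since $\sum x_j=0$, the function $S_x$ lies in the fixed space $H_N$. Every non-zero
element of $H_N$ is a multiple of some $S_x$. Let $\Phi=\det\phi_\alpha(w_i)$ be a
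Slater determinant of {\it any} $N$ orbitals of flux $N^*$ and twist $\chi$. We put
\begin{equation}
R[\Phi](x)=\Delta(x)^{2k-2}\,\det_{\alpha,i}\;P_Q[\phi_\alpha J_i](x_i)\label{R}
\end{equation}
and extend this linearly in $\Phi$. The function $J_i$ is entire in $w$ and $x$, and
$|\phi_\alpha J_i|\le Ce^{Q\ga|w|^2/2}$ locally uniformly in $x$. Hence $R[\Phi]$ is
entire on $X$. It is clearly antisymmetric.

Translating electron $i$ by $\om$ moves $x$ by $\om\varepsilon_i$, where
$\varepsilon_i\in X$ has components $\delta_{ij}-1/N$. Let $T_{\om\varepsilon_i}$
be the corresponding product of translations at flux $N_s$. The basic property of
eq.~\ref{R} is
\begin{equation}
\xi(\om)^{N_s}\,T_{\om\varepsilon_i}R[\Phi]=\chi(\om)\,R[T_{-\om/N}\Phi],\label{basic}
\end{equation}
where on the right all the composite fermions are translated.

To prove it, take $i=1$ and put $a=\om/N$, $x'=x+\om\varepsilon_1$ and
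$\rho=\ga\bar\om\,(x_1+(\om-a)/2)$. Then
$T_{\om\varepsilon_1}R(x)=e^{-N_s\rho}R(x')$, and the quasi-periodicity of $\sigma$ gives
\begin{equation}
S_{x'}=\xi(\om)\,e^{\rho}\,T_aS_x,\qquad
\Delta(x')^2=e^{2N\rho}\Delta(x)^2 .\label{Sshift}
\end{equation}
The entries in eq.~\ref{R} are the values $K[\phi_\alpha S_x](x_i)$ of the operator
\[
K[\psi](z)=P_Q\Big[\frac{\psi(w)}{w-z}\Big](z).
\]
The pole is integrable. Since it depends only on $w-z$, the operator $K$ commutes
with all translations at flux $Q$, and so maps orbitals to orbitals of the same
twist. In particular
\[
K[\phi\,T_aS_x](x_i-a)=e^{-Q\ga\bar a(x_i-a/2)}\,K[(T_{-a}\phi)S_x](x_i).
\]
Over the $N$ columns these exponentials multiply to $e^{Q\ga\bar\om a/2}$. The first
column must be evaluated at $x_1-a+\om$. As $T_aS_x\in H_N$, this supplies the further
factor $\xi(\om)^Q\chi(\om)e^{Q\ga\bar\om(x_1-a+\om/2)}$. The two exponents add up to
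$Q\rho$. Including eq.~\ref{Sshift},
\[
R[\Phi](x')=\xi(\om)^{N+Q}\chi(\om)\,e^{(Q+(2k-1)N)\rho}\,R[T_{-a}\Phi](x).
\]
Since $Q+(2k-1)N=N_s$, and $N+Q$ has the parity of $N_s$, this is eq.~\ref{basic}.
Nothing was assumed about the occupied orbitals or the sign of $N^*$.

The right side of eq.~\ref{basic} does not depend on $i$. Thus $R[\Phi]$ belongs to
the space $\cR$ of entire antisymmetric functions on $X$ for which
\[
U_\om R=\xi(\om)^{N_s}T_{\om\varepsilon_i}R
\]
is independent of $i$. These are theta functions for the lattice $X\cap\Lambda^N$.
So $\cR$ has finite dimension, and it carries a scalar product given by integration
over a cell. The $U_\om$ act unitarily on it, and eq.~\ref{T} gives
\begin{equation}
U_\om U_{\om'}=e^{-i\beta\,\om\wedge\om'}U_{\om+\om'},\qquad\beta=N_s/N .\label{U}
\end{equation}

To restore the center of charge we need a standard count of vector theta functions.
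{\it Let $\beta>0$, and let $V_\om$ be unitary operators on a space of dimension $d$
that multiply as in eq.~\ref{U}. Then the entire vector functions $F(Z)$ with}
\begin{equation}
V_\om T^\beta_\om F=F\quad\mbox{\it for all }\om\label{vtheta}
\end{equation}
{\it form a space of dimension $\beta d$.} Indeed, they are the sections of a bundle of
rank $d$ on the torus. Its determinant has multipliers
$e^{d\beta\ga\bar\om(Z+\om/2)}$, up to constant phases, so its degree is $\beta d$.
A section $G$ of the dual bundle is entire with $\|G\|e^{\beta\ga|Z|^2/2}$ periodic,
and vanishes by Liouville's theorem. The Riemann--Roch theorem then gives $\beta d$.

Let $\cV\subset\cR$ be invariant under the $U_\om$. An entire function $F$ with values
in $\cV$ defines an antisymmetric entire function $\Psi(z)=F(Z)(x)$. On it, the
translation of any one electron by $\om$ acts as $\xi(\om)^{N_s}U_\om T_\om^\beta$.
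Hence $\Psi$ is a lowest Landau level state with a prescribed twist $\chi_0$ exactly
when eq.~\ref{vtheta} holds with $V_\om=\bar\chi_0(\om)U_\om$. We call $\cE(\cV)$ the
space of these states, so that
\begin{equation}
\dim\cE(\cV)=\frac{N_s}{N}\dim\cV .\label{dimE}
\end{equation}

Explicit solutions are obtained by averaging a coherent state
$g_u(Z)=e^{\beta\ga\bar uZ}$, $u\in\C$, over the lattice:
\begin{equation}
\Psi_u(z)=\sum_{\om}\bar\chi_0(\om)\,(T^\beta_\om g_u)(Z)\,(U_\om R)(x),
\qquad R=R[\Phi].\label{series}
\end{equation}
Once the Gaussian weights are included, the $\om^{th}$ term is bounded by a constant
times $e^{-\beta\ga|Z+\om-u|^2/2}$. The series converges, and $O(\log(1/\epsilon))$
terms give an error $\epsilon$ relative to that constant. Unfolding the sum shows that
the scalar product of $\Psi_u$ with any solution $F$ is a non-zero multiple of
$\langle R,F(u)\rangle$. If this vanishes for all $u$, then by eq.~\ref{vtheta} the
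values of $F$ are orthogonal to all $U_\om R$. Therefore the $\Psi_u$ span $\cE(\cV)$,
where $\cV$ is the span of the $U_\om R$. In particular they are not all zero unless
$R=0$.

No basis of $\Lambda$ enters eqs.~\ref{R} and \ref{series}. A rotation and dilation
of $\Lambda$ carries them into themselves, up to constant factors. Thus the construction
commutes with modular transformations, and (i) is proved.

\bigskip
3. The next task is to evaluate eq.~\ref{R}. For $N^*=M>0$, eq.~\ref{bracket} shows that
the entry belonging to the orbital $D^jf$ is
\begin{equation}
\frac{d^j}{dt^j}\Big[f\Big(x_i+\frac NQt\Big)\,J_i\Big(x_i-\frac MQt\Big)\Big]_{t=0}.\label{direct}
\end{equation}
For $k=1$ this is the rule of ref.~11. The Jastrow factor used there lacks the factor
$\sigma(w-x_i)/(w-x_i)$, and the gauge is different. Apart from a factor for each
column, both changes multiply the bracket by a function of $t$ alone. This only adds to
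a row multiples of lower rows with the same $f$, so on proper configurations the two
determinants agree at $Z=0$.

For $N^*=0$ the plane wave $e^{\ga(\bar bw-b\bar w)}$ gives the entry
$e^{\ga\bar b(x_i-b/N)}J_i(x_i-b/N)$. Up to a factor for each row, this is a matrix of
the form used in ref.~10.

Now let $N^*=-M$, so that $Q=N-M$, and write $S=S_x$. By eq.~\ref{vee}, every orbital
above level $0$ has the form $\dbar\varphi^\vee$, where $\varphi$ is an orbital of flux
$M$ lying one level lower. Since $J_i$ is holomorphic and $(w-x_i)J_i=S$,
eq.~\ref{parts} gives
\begin{equation}
P_Q[J_i\,\dbar\varphi^\vee](x_i)=Q\ga\,P_Q[\varphi^\vee S](x_i)
=Q\ga\sum_{c=1}^Q\langle g_c\varphi,S\rangle\,g_c(x_i),\label{rows}
\end{equation}
where $g_c$ is an orthonormal basis of $H_Q^\chi$. All these rows lie in a space of
dimension at most $Q$. Hence $R[\Phi]=0$ unless level $0$ is full.

We may thus take as occupied orbitals the $f_l^\vee$, for an orthonormal basis $f_l$ of
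$H_M^{\bar\chi}$, and $Q$ further ones $\dbar\varphi_b^\vee$. By eq.~\ref{rows}, the
determinant in eq.~\ref{R} equals
\[
(Q\ga)^Q\;\Xi(x)\,\det_{b,c}\langle g_c\varphi_b,S\rangle ,
\]
where $\Xi$ is the determinant with the $M$ rows $K[f_l^\vee S](x_i)$ and the $Q$ rows
$g_c(x_i)$.

To compute $\Xi$, take the $x_i$ distinct modulo $\Lambda$. For an orbital $u$ of flux $Q$
and twist $\chi$, the function $uf_m/S$ is periodic. Integrating its $\dbar$ derivative
over a cell gives
\[
\sum_i\frac{u(x_i)f_m(x_i)}{S'(x_i)}=-\frac1\pi\int\frac{f_m\,\dbar u}{S}\,d^2w .
\]
The right side is zero for $u=g_c$. For $u=K[f_l^\vee S]$ it equals
$(Q\ga/\pi)\delta_{lm}$, because $\dbar K[\psi]=-Q\ga\psi$. Multiply the matrix of $\Xi$
on the right by the matrix whose first $M$ columns are $f_m(x_i)/S'(x_i)$ and whose other
columns are the last $Q$ unit vectors. The product is block triangular, and so
\[
\Xi=\Big(\frac{Q\ga}\pi\Big)^M\,
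\frac{\det[g_c(x_i)]_{i>M}}{\det[f_l(x_i)]_{i\le M}}\;\prod_{i\le M}S'(x_i).
\]

Apply eq.~\ref{filled} to both determinants, with $Y=x_1+\dots+x_M$. Their center of charge
factors are $\tilde\theta(-Y)$ and $\theta(Y)$, where $\tilde\theta\in H_1^\chi$ and
$\theta\in H_1^{\bar\chi}$. As functions of $Y$ both belong to the one-dimensional space
$H_1^{\bar\chi}$, so their ratio is a non-zero constant. The remaining $\sigma$ functions
combine into $\pm\Delta$. We obtain
\begin{equation}
R[\Phi](x)=C\,\Delta(x)^{2k-1}\det_{b,c}\,\langle g_c\varphi_b,S_x\rangle ,
\qquad C\neq0,\label{rev}
\end{equation}
with $C$ independent of the $\varphi_b$.

Each entry of this $Q\times Q$ matrix is a fixed linear form on the $N$-dimensional space
$H_N$. It is therefore a linear combination, with coefficients independent of $x$, of the
values of $S_x$ at $N$ fixed generic points. Once the coefficients are tabulated,
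eq.~\ref{rev} requires $O(N^2)$ values of $\sigma$ and $O(N^3)$ arithmetic operations.
This proves (ii).

We shall need the behaviour of $C$ under translations. If $\Phi$ is replaced by $T_a\Phi$,
eq.~\ref{twist} allows us to use the bases $T_af_l$ and $T_{a'}g_c$ with $Qa'=-Ma$.
Both $\theta(Y)$ and $\tilde\theta(-Y)$ are then acted on by $T^1_{Ma}$, so $C$ is unchanged.
Moreover
\[
T_{a'}g_c\;T_a\varphi_b=e^{-NM\ga|a|^2/2Q}\,g_c(w+a')\,\varphi_b(w+a).
\]
Writing $\Phi'=\det\varphi_b(w_c)$ and integrating each $w_c$ over a cell, we find
\begin{multline}
e^{NM\ga|a|^2/2}R[T_a\Phi]=C\Delta^{2k-1}\int\overline{\Phi'(w_1+a,\dots,w_Q+a)}\\
\times\prod_{c=1}^Q\overline{g_c(w_c+a')}\,S(w_c)\,e^{-N\ga|w_c|^2}d^2w_c .\label{reva}
\end{multline}

\bigskip
4. A determinant with the correct periodicity could still vanish identically. Let $\Phi$ be
an antisymmetrized product of non-zero states, one for each level, with $r_j$ particles in
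level $j$ and $r_0\ge r_1\ge\cdots$. For $N^*<0$ assume also $r_0=M$. We show that
{\it $R[T_a\Phi]\ne0$ for some $a$}, and hence for generic $a$, since the dependence on $a$
is real analytic. The occupied orbitals of different levels need not be related, so
configurations that are not proper are included.

The state of level $j$ is described by a non-zero holomorphic function
$\Upsilon_j(y_1,\dots,y_{r_j})$. For a Slater determinant of orbitals $D^jf$ or $(D^jf)^\vee$
it is the determinant of the corresponding $f$'s. We compute with Slater determinants. The
constants we find do not depend on the orbitals, so the results extend to linear combinations.

Suppose first that $N^*=M$. For $l\le r_0$ let $n_l$ be the number of levels with $r_j\ge l$.
Choose points $y_l$, distinct modulo $\Lambda$, at which no $\Upsilon_j$ vanishes. After
translating both $\Phi$ and these points we may assume $\sum_ln_ly_l=0$. Place $n_l$ particles
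at $y_l+\epsilon\zeta$, where $\zeta$ runs over the roots of a monic polynomial $h_l$ of degree
$n_l$ whose roots are distinct and sum to zero. For a particle of this cluster,
\[
\frac{J_i^{(m)}(x_i)}{J_i(x_i)}=\frac{S^{(m+1)}(x_i)}{(m+1)S'(x_i)}
=\epsilon^{-m}\big[v_{lm}(\zeta)+O(\epsilon)\big],\qquad
v_{lm}=\frac{h_l^{(m+1)}}{(m+1)h_l'} .
\]
Divide column $i$ by $J_i(x_i)$, multiply the rows of level $j$ by $\epsilon^j$, and let
$\epsilon\to0$. The entry of eq.~\ref{direct} tends to $(-M/Q)^jf(y_l)\,v_{lj}(\zeta)$.

Now $v_{lj}=0$ for $j\ge n_l$. The $v_{lj}$ with $j<n_l$ are independent functions on the roots
of $h_l$, because their numerators have distinct degrees less than $n_l$. Column operations
within each cluster therefore make the matrix block diagonal, with one block
$[f(y_l)]_{l\le r_j}$ for each level. The limiting determinant is a non-zero multiple of
$\prod_j\Upsilon_j(y_1,\dots,y_{r_j})$, which is not zero.

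For $N^*=-M$ we use eq.~\ref{rev}, and must find one $S\in H_N$ at which its determinant is not
zero. Let $n_l$ now count the levels $j\ge1$ with $r_j\ge l$, so that $\sum_ln_l=Q$. Given points
$y_l$, distinct modulo $\Lambda$, and numbers $\lambda_l$, define $S$ by
\[
\langle S,h\rangle=\sum_l\lambda_l\,h(y_l)\qquad\mbox{for all }h\in H_N .
\]
By eq.~\ref{bracket}, the complex conjugate of the row belonging to $\varphi=D^jf$ is the following
linear form on $H_Q^\chi$:
\[
g\;\longmapsto\;\sum_l\lambda_l\Big[\Big(-\frac MN\Big)^jf(y_l)\,g^{(j)}(y_l)
+\mbox{lower derivatives of $g$ at $y_l$}\Big].
\]
There are $r_{j+1}$ rows of order $j$.

Consider the coefficient of $\prod_l\lambda_l^{n_l}$ in the determinant. It is a sum over the ways
of assigning $n_l$ rows to each point $y_l$. Rows of orders $j_1\le\dots\le j_{n_l}$ at one point
are independent only if $j_m\ge m-1$ for all $m$. But the orders of all the rows add up to
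\[
\sum_jj\,r_{j+1}=\sum_l\frac{n_l(n_l-1)}2 ,
\]
which is the least value these inequalities allow. So each $y_l$ receives the orders
$0,\dots,n_l-1$, once each, and the lower derivatives drop out by triangularity. The coefficient is
thus a non-zero multiple of
\[
\prod_{j\ge1}\Upsilon_j(y_1,\dots,y_{r_j})\;\det\big[g_c^{(j)}(y_l)\big]_{j<n_l}.
\]
The last determinant vanishes only if some non-zero $g\in H_Q^\chi$ has a zero of order $n_l$ at
each $y_l$. These would be all its zeros, so $\sum n_ly_l$ would take one particular value modulo
$\Lambda$. For generic $y_l$ the coefficient is therefore not zero.

Some choice of the $\lambda_l$ then gives the required $S$. It is not zero, because the determinant
is homogeneous of degree $Q>0$, and so it is a multiple of an $S_x$. Hence $R[\Phi]$ is a product of
two non-zero entire functions on $X$. This proves (iii), and shows that for reverse flux no twist is
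exceptional.

\bigskip
5. We come to the degeneracy. Let $N=pM+r$. Denote by $\cB$ the space of composite fermion states of
trivial twist with $p$ full levels and $r$ particles in the next one, so that $\dim\cB=\binom Mr$.
By eq.~\ref{twist}, the corresponding states of any other twist form a translate $T_a\cB$.

Let $\cV$ be the span of all $R[T_a\Phi]$ with $a\in\C$ and $\Phi\in\cB$. It is invariant under the
$U_\om$ by eq.~\ref{basic}, and the wave functions of eq.~\ref{series} span $\cE(\cV)$. Since all
twists are admitted, one might fear that $\cV$ is too large. To control it we introduce the linear maps
\[
\cF(a):\cB\to\cV,\qquad\cF(a)\Phi=e^{NM\ga|a|^2/2}\,R[T_a\Phi].
\]
They are holomorphic in $a$ if $N^*>0$, and antiholomorphic if $N^*<0$, as we now check.

For $N^*>0$ the Pauli principle gives $\sum_i\dbar_i\Phi=0$, since $\dbar$ lowers the level. With
$W=\sum_iw_i$, the function $\cF(a)\Phi$ is $\Delta^{2k-2}$ times the result of applying $P_Q$ in
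each variable to
\[
e^{-M\ga\bar aW}\,\Phi(w_1+a,\dots,w_N+a)\prod_iJ_i(w_i)
\]
and evaluating at $x$. A derivative with respect to $\bar a$ inserts $\sum_i\dbar_i-M\ga W$. On $X$ we
have $W=\sum_i(w_i-x_i)$, so eq.~\ref{parts} turns $W$ into $(Q\ga)^{-1}\sum_i\dbar_i$. Both terms
therefore vanish.

For $N^*<0$ we have $p\ge1$, so level $0$ is full. The associated state $\Phi'$ has flux $+M$, with
$p-1$ full levels and $r$ particles in the next. Hence $\sum_c\dbar_c\Phi'=0$, and the right side of
eq.~\ref{reva} is antiholomorphic in $a$.

The maps $\cF$ are quasi-periodic with respect to two different lattices. Put
$E(a,c)=e^{NM\ga\bar c(a+c/2)}$ if $N^*>0$, and let $E$ be the complex conjugate of this if $N^*<0$. On
$N$ composite fermions $T_aT_b=e^{iNN^*a\wedge b}T_{a+b}$. Together with eqs.~\ref{twist} and \ref{basic}
this gives
\begin{align}
\cF(a+\om/N)&=E(a,\om/N)\;U_\om^{-1}\,\cF(a),\label{perN}\\
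\cF(a+\om/M)&=E(a,\om/M)\;\cF(a)\,T_{\om/M}.\label{perM}
\end{align}
In the second relation $T_{\om/M}$ preserves the twist and the levels, so it acts unitarily on $\cB$.

We apply the count of vector theta functions to each relation, after a complex conjugation if $N^*<0$.
By eq.~\ref{perN}, for each $\Phi\in\cB$ the function $\cF(a)\Phi$ of the variable $Na$ solves
eq.~\ref{vtheta} in $\cV$, with $\beta$ replaced by $M/N$. The multiplication law is the right one
because $N_s/N$ and $N^*/N$ differ by an even integer. By (iii) this function vanishes only for $\Phi=0$.
Hence
\[
\dim\cB\le\frac MN\dim\cV .
\]

Next let $\ell$ be a linear form on $\cV$. By eq.~\ref{perM}, the function $\ell\circ\cF(a)$ of the
variable $Ma$ solves eq.~\ref{vtheta} in the dual of $\cB$, with $\beta$ replaced by $N/M$. Here $V_\om$ is
composition with $T_{-\om/M}$, and its multiplication law follows from that of the translations. This
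function vanishes only for $\ell=0$, since the images of the $\cF(a)$ span $\cV$. Hence
\[
\dim\cV\le\frac NM\dim\cB .
\]

The two inequalities force $\dim\cV=(N/M)\binom Mr$. With eq.~\ref{dimE} this is eq.~\ref{count}, and (iv)
is proved. For $0<N\le N^*$ it reduces to the known number of Laughlin states with quasiholes$^{18}$.

On a plateau we have $r=0$, $\dim\cV=p$ and $\beta=(2kp\pm1)/p$. Since $\beta$ times the dimension of any
invariant subspace is an integer, $\cV$ is irreducible. Thus any one non-zero determinant generates the whole
multiplet, whichever twist was given to the composite fermions. A basis of $\cV$ can be chosen among its
translates $U_\om R$. Each of the $2kp\pm1$ ground states is then a sum of $p$ determinants, with
coefficients depending only on $Z$.

For $p=1$ and $N^*>0$, eq.~\ref{filled} gives $R\propto\Delta^{2k+1}$. Eq.~\ref{vtheta} then says that the
factor depending on $Z$ is a theta function of order $2k+1$. These are the states obtained in ref.~4.

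\bigskip
6. For applications it is useful to write out the reverse-flux ground state, with $N=pM$ and $p\ge2$. Take
$\Lambda=\Z+\tau\Z$. Then $\sigma(w)=e^{\ga w^2/2}\vartheta_1(w)/\vartheta_1'(0)$, where $\vartheta_1$ is the
odd theta function with zeros on $\Lambda$. Put $e^n_t(w)=e^{i\pi\tau t^2/n+2\pi itw}$ and define $s_t(x)$ by
\[
\prod_j\vartheta_1(w-x_j)=\sum_{t\in\Z+N/2}s_t\,e^N_t(w),\qquad s_{t+N}=(-1)^Ns_t .
\]
Remove a factor $e^{n\ga w^2/2}$ from each function of flux $n$. Up to a common normalization of each basis,
we can take
\[
f_l=\sum_{n\equiv l\ ({\rm mod}\ M)}e^M_n,\qquad g_c=\sum_{m\in\Z}(-1)^{Nm}e^Q_{c+Qm},
\]
with $l=0,\dots,M-1$ and $c-N/2=0,\dots,Q-1$. With $y={\rm Im}\,w$, the function $D^je_n^M$ is $e_n^M$ times a
fixed polynomial of degree $j$ in $n+My/{\rm Im}\,\tau$.

In $\langle g_cD^jf_l,S\rangle$ the sum over $m$ unfolds the cell into a strip. We also have
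\[
e^Q_c\,e^M_n=e^{i\pi\tau(Qn-Mc)^2/QMN}\,e^N_{n+c}.
\]
The integral over ${\rm Re}\,w$ selects $t=n+c$. The integral over $y$ is a Gaussian centered at
$-t\,{\rm Im}\,\tau/N$, and leaves a fixed polynomial of degree $j$ in $Qn-Mc$. Row operations reduce that
polynomial to its leading term. Eq.~\ref{rev} becomes
\begin{multline}
R\propto e^{N_s\ga\sum_ix_i^2/2}\prod_{i<j}\vartheta_1(x_i-x_j)^{2k-1}\\
\times\det\Big[\sum_{n\equiv l\ ({\rm mod}\ M)}(Qn-Mc)^j\,
e^{-i\pi\bar\tau(Qn-Mc)^2/QMN}\,s_{n+c}\Big].\label{explicit}
\end{multline}
The rows are labelled by $(j,l)$, with $0\le j\le p-2$, and the columns by $c$. By eq.~\ref{Sshift}, $U_1$ and
$U_\tau$ act on this determinant, up to phases, by $s_t\to e^{2\pi it/N}s_t$ and by a unit shift of $t$.

Four electrons at $\nu=2/3$ provide a check. With $\kappa_m=\sum_{d\equiv m\,({\rm mod}\,4)}e^{-i\pi\bar\tau d^2/4}$,
the determinant is
\[
\big[\kappa_0\kappa_2(s_0^2+s_2^2)-2\kappa_1^2s_1s_3\big]
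-\big[\kappa_1^2(s_1^2+s_3^2)-(\kappa_0^2+\kappa_2^2)s_0s_2\big].
\]
The two brackets are eigenvectors of $U_1$ with opposite eigenvalues. The translates span two dimensions, as the
general count requires, only if the shift exchanges the brackets up to factors. The condition for this is
$\kappa_0\kappa_2(\kappa_0^2+\kappa_2^2)=2\kappa_1^4$, which is Jacobi's identity
$\vartheta_3^4-\vartheta_4^4=\vartheta_2^4$.

A non-uniform field with the same total flux, as considered in refs.~4 and 13, multiplies every lowest level
orbital by one nowhere vanishing periodic function. The wave functions and the count of eq.~\ref{count}
therefore carry over to that case, now for both series.

Like all Jain--Kamilla functions, ours are trial states and are not the orthogonal projections of Jain's
products. For $k>1$ we have kept $2k-2$ powers of the Jastrow factor outside the determinant, whereas ref.~11
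takes them inside. No energies or overlaps have been computed here. How closely the reverse-flux states
approximate the Coulomb ground states is a numerical question, which eq.~\ref{explicit} makes accessible at
polynomial cost per configuration.

\begin{center}
{\bf References}
\end{center}

\begin{enumerate}
\item D. C. Tsui, H. L. Stormer and A. C. Gossard, Phys. Rev. Lett. {\bf 48}, 1559 (1982).
\item J. Cai et al., Nature {\bf 622}, 63 (2023); H. Park et al., Nature {\bf 622}, 74 (2023).
\item J. K. Jain, Phys. Rev. Lett. {\bf 63}, 199 (1989).
\item G. Cristofano, G. Maiella, R. Musto and F. Nicodemi, {\it FQHE and Jain's approach on the torus},
preprint DSF-T-94/17, INFN-NA-IV-94/17 (1994).
\item F. D. M. Haldane and E. H. Rezayi, Phys. Rev. {\bf B 31}, 2529 (1985).
\item M. Hermanns, Phys. Rev. {\bf B 87}, 235128 (2013); arXiv:1304.4486.
\item M. Hermanns, J. Suorsa, E. J. Bergholtz, T. H. Hansson and A. Karlhede, Phys. Rev. {\bf B 77}, 125321 (2008);
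M. Fremling, T. H. Hansson and J. Suorsa, Phys. Rev. {\bf B 89}, 125303 (2014).
\item J. K. Jain and R. K. Kamilla, Phys. Rev. {\bf B 55}, R4895 (1997).
\item G. M\"oller and S. H. Simon, Phys. Rev. {\bf B 72}, 045344 (2005).
\item J. Shao, E.-A. Kim, F. D. M. Haldane and E. H. Rezayi, Phys. Rev. Lett. {\bf 114}, 206402 (2015).
\item S. Pu, Y.-H. Wu and J. K. Jain, Phys. Rev. {\bf B 96}, 195302 (2017); arXiv:1708.08816.
Reverse flux is discussed in Appendix B and the center of mass multiplet in Appendix D.
\item M. Fremling, {\it On the modular covariance properties of composite fermions on the torus}, arXiv:1810.10391.
See also S. Pu, M. Fremling and J. K. Jain, Phys. Rev. Research {\bf 2}, 013139 (2020).
\item S. Pu, L. Peng and S. Adam, {\it Composite fermions in ideal Chern bands}, arXiv:2610.01217.
\item F. D. M. Haldane, Phys. Rev. Lett. {\bf 55}, 2095 (1985).
\item D. Mumford, {\it Tata Lectures on Theta} {\bf I}, Birkh\"auser, Boston 1983.
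\item F. D. M. Haldane, J. Math. Phys. {\bf 59}, 071901 (2018).
\item S. M. Girvin and T. Jach, Phys. Rev. {\bf B 29}, 5617 (1984).
\item See, e.g., B. A. Bernevig and N. Regnault, Phys. Rev. {\bf B 85}, 075128 (2012).
\end{enumerate}

\end{document}
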